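\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{A short construction of rotated self-similar solutions to the
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Tsai proved that rotated self-similar and rotated discretely
self-similar data of any size in $L^3_w$, on the whole or half space, generate
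Navier-Stokes solutions with the same symmetry. We give a short proof in the
physical variables. After the amplitude of the data is truncated, the symmetry
becomes an affine two-point condition in $L^2$, which is solved by one energy
estimate and Brouwer's theorem.
\end{abstract}

\section{Introduction}

Let $\Om$ be $\R^3$ or $\R^3_+=\{x_3>0\}$. We consider the Navier-Stokes system
\begin{equation}\label{NSE}
\pd_t v-\Delta v+v\cdot\nb v+\nb\pi=0,\qquad \nb\cdot v=0
\qquad\text{in }\Om\times(0,\infty),
\end{equation}
with $v|_{t=0}=v_0$ and, in the half space, $v|_{\pd\Om}=0$. The data are taken
from $L^3_{w,\sigma}(\Om)$, the space of divergence free fields with zero normal
component on $\pd\Om$ for which
\[
\norm{v_0}_{L^3_w}=\sup_{s>0}\,s\,\big|\{x\in\Om:|v_0(x)|>s\}\big|^{1/3}<\infty .
\]

Write $R(\phi)$ for the rotation by the angle $\phi$ about the $x_3$-axis, and set
\[
(\La_{\la,\phi}\,a)(x)=\la R(-\phi)\,a\big(\la R(\phi)x\big),
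\qquad \la>0,\ \phi\in\R .
\]
The system \eqref{NSE} is invariant under $v(t)\mapsto\La_{\la,\phi}v(\la^2t)$.
Following \cite{BT2}, we call $v$ \emph{rotated discretely self-similar} (RDSS),
with factor $\la>1$ and phase $\phi$, when
\begin{equation}\label{sym}
v(t)=\La_{\la,\phi}\,v(\la^2t)\qquad\text{for all }t>0 .
\end{equation}
We call $v$ \emph{rotated self-similar} (RSS), with angular speed $\alpha\in\R$,
when \eqref{sym} holds for every $\la>0$ with $\phi=2\alpha\log\la$. The same
terms are used for data, with $v_0=\La_{\la,\phi}v_0$ in place of \eqref{sym}.
The cases $\phi=0$ and $\alpha=0$ are the discretely self-similar (DSS) and the
self-similar fields.

Large self-similar solutions were first found by Jia and \v Sver\'ak \cite{JS},
using local H\"older estimates and degree theory. Tsai \cite{Tsai} adapted their
method to certain DSS data, and Korobkov and Tsai \cite{KT} reached the half
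space by a contradiction argument. Bradshaw and Tsai \cite{BT1} then treated all
DSS data in $L^3_{w,\sigma}(\R^3)$ by a Galerkin method in similarity variables,
and in \cite{BT2} they included rotations and the half space. Their method also
supplies the approximating solutions in several results for rougher data
\cite{AB,BT3,BKO,LT}. Different constructions, for DSS data in
$L^2_{loc}(\R^3)$, are due to Chae and Wolf \cite{CW} and to Fern\'andez-Dalgo
and Lemari\'e-Rieusset \cite{FL}. These concern the whole space, and combine
local or weighted energy estimates with a fixed point theorem in infinite
dimensions.

The aim of this note is a simpler proof of the main theorem of \cite{BT2}. It is
stated in the following class, where $Sv_0(t)=S(t)v_0$ denotes the Stokes flow of
$v_0$, recalled in \S\ref{sec.Stokes}.

\begin{definition}[EP-solutions, \cite{BT2}]\label{def.EP}
A divergence free field $v$ on $\Om\times(0,\infty)$ is an \emph{energy perturbed
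solution} (EP-solution) of \eqref{NSE} with data $v_0\in L^3_{w,\sigma}(\Om)$
provided that
\begin{equation}\label{weak}
\int_0^\infty\big[(v,\pd_t\psi)-(\nb v,\nb\psi)-(v\cdot\nb v,\psi)\big]\,dt=0
\end{equation}
for every divergence free $\psi\in C_0^\infty(\Om\times(0,\infty))$, that
$v-Sv_0$ lies in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for every $T>0$, and that
$\norm{v(t)-Sv_0(t)}_{L^2}\to0$ as $t\to0^+$.
\end{definition}

\begin{theorem}\label{thm.main}
Let $\Om\in\{\R^3,\R^3_+\}$ and $v_0\in L^3_{w,\sigma}(\Om)$.

(i) If $v_0$ is RSS, then \eqref{NSE} has an EP-solution $v$ with data $v_0$ that
is RSS with the same angular speed.

(ii) If $v_0$ is RDSS with factor $\la>1$ and phase $\phi\in\R$, then \eqref{NSE}
has an EP-solution $v$ with data $v_0$ that is RDSS with the same factor and
phase.

In both cases $v|_{\pd\Om}=0$ when $\Om=\R^3_+$, and $u=v-Sv_0$ satisfies
\begin{equation}\label{bound}
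\norm{u(t)}_{L^2}^2+\int_0^t\norm{\nb u}_{L^2}^2\,d\tau
\le C\la\big(1+\la\norm{v_0}_{L^3_w}\big)^6\,t^{1/2},\qquad t>0 .
\end{equation}
Here $C$ is an absolute constant, and $\la$ is to be read as $1$ in case (i).
\end{theorem}

\emph{Comments on Theorem \ref{thm.main}}
\begin{itemize}
\item Without \eqref{bound}, this is the main theorem of \cite{BT2}. The bounds
there depend on a decay modulus of $Sv_0$, whereas \eqref{bound} involves the
data only through its norm. In $\R^3$, bounds depending only on the norm are
known for the weak $L^{3,\infty}$ solutions of \cite{BS,BSS}.
\item The local energy inequality is not part of Definition \ref{def.EP}, and we
do not discuss it.
\end{itemize}

The idea of the proof is as follows. Let $\La=\La_{\la,\phi}$, and let $g$ be
$v_0$ with its amplitude truncated at a low level. Then $g$ is small in $L^4$ and
$v_0-g\in L^2$. We look for $v=Sg+w$ on the time interval $[1,\la^2]$. The
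background $Sg$ is divergence free, vanishes on the boundary and solves the
Stokes system exactly. It is not RDSS, but this does not have to be repaired,
because the condition $v(1)=\La v(\la^2)$ simply reads
\[
w(1)=\La w(\la^2)+h,\qquad h=S(1)(\La g-g)\in L^2 .
\]
Since $Sg$ is small, the $L^2$ norm of $w$ barely grows between the times $1$ and
$\la^2$, while $\La$ multiplies it by $\la^{-1/2}$. Hence
$w(1)\mapsto\La w(\la^2)+h$ maps a large ball into itself, whatever the size of
$h$, and each Galerkin approximation has a fixed point.

This removes the technical parts of \cite{BT2}: the rotating similarity variables
and the Leray system, the spatial cut-off with its Bogovskii correction and
residual force, and the decay estimates derived from Solonnikov's pointwise
bounds for the Green tensor. The pressure is never estimated. The only linear
input beyond $L^2$ theory is the classical Stokes semigroup on $L^4$.

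Several ingredients are borrowed. Splitting the data by amplitude is due to
Calder\'on \cite{Cal}. Barker, Seregin and \v Sver\'ak \cite{BS,BSS} used energy
estimates around the linear flow of the bounded part to study the Cauchy problem
in $L^3_w$, without symmetry. The approximation and compactness arguments are
those of Hopf \cite{Hopf}. Applying Brouwer's theorem to a Galerkin period map is
classical, see \cite{Lions}. Its use for DSS solutions, the gain from scaling in
the energy estimate, and the passage from (ii) to (i) by $\la\to1$ come from
\cite{BT1,BT2}. Finally, Lai, Zhang and Zheng \cite{LZZ} recently used a
non-symmetric background to construct self-similar solutions in $\R^n$, $n\ge5$,
for data smooth on the unit sphere. Their background is the Navier-Stokes flow of
spatially cut-off data, and its scaling defect, estimated pointwise, is a force in
the stationary Leray system. What is added here is the two-point formulation
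above, together with the observation that amplitude truncation has an explicit
scaling defect of order $\la-1$ in $L^2$ (Lemma \ref{lem.split}).

\medskip\noindent\emph{Notation.}\quad
We write $\norm{\cdot}_q$ for the norm of $L^q(\Om)$ and
$(a,c)=\int_\Om a\cdot c\,dx$. The set of divergence free fields in
$C_0^\infty(\Om)$ is $\cV$, and its closures in $L^2$ and $H^1$ are $H$ and $X$.
We fix a sequence $\zeta_1,\zeta_2,\ldots$ in $\cV$ that is dense in $X$, and
hence in $H$. The operator $\La=\La_{\la,\phi}$ maps each of $\cV$, $H$, $X$ onto
itself, and
\begin{equation}\label{scale}
(\La a,\La c)=\la^{-1}(a,c),\qquad (\nb\La a,\nb\La c)=\la\,(\nb a,\nb c).
\end{equation}

\medskip\noindent\emph{Organization.}\quad
Section \ref{sec.aux} solves the two-point problem for a small background.
Section \ref{sec.Stokes} provides the background, and Section \ref{sec.proof}
combines the two to prove Theorem \ref{thm.main}.

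\section{An auxiliary problem on one scaling period}\label{sec.aux}

Fix $\la>1$ and $\phi\in\R$, and put $\La=\La_{\la,\phi}$ and $I=[1,\la^2]$. Given
$b$ and $h$, we solve
\begin{equation}\label{aux}
\begin{gathered}
\pd_tw-\Delta w+(w+b)\cdot\nb(w+b)+\nb p=0,\quad\nb\cdot w=0
\quad\text{in }\Om\times I,\\
w|_{\pd\Om}=0,\qquad w(1)=\La w(\la^2)+h .
\end{gathered}
\end{equation}
By the Sobolev inequality, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{sob}
(1+\norm a_4)^2\le C_0\big(1+\norm a_2^2+\norm{\nb a}_2^2\big),\qquad a\in X .
\end{equation}
Let $\e_0=(8C_0)^{-1/2}$. We require $b$ to be small, but not $h$.

\begin{assumption}\label{ass}
The field $b\in C(I;L^4)$ is divergence free, $h\in H$, and for some $N\ge0$,
\[
\sup_{t\in I}\norm{b(t)}_4\le\e_0/\la,\qquad\norm h_2\le(\la-1)N .
\]
\end{assumption}

\begin{definition}[$b$-solutions]
Let $J$ be a compact interval and let $b\in C(J;L^4)$ be divergence free. A
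\emph{$b$-solution} on $J$ is a weakly continuous map $w:J\to H$ that belongs to
$L^2(J;X)$ and satisfies
\begin{equation}\label{weq}
(w(t)-w(s),\zeta)=\int_s^t\big[-(\nb w,\nb\zeta)
+\big((w+b)\cdot\nb\zeta,\,w+b\big)\big]\,d\tau
\end{equation}
for all $s,t\in J$ and $\zeta\in\cV$.
\end{definition}

\begin{theorem}[Solvability of \eqref{aux}]\label{thm.aux}
Under Assumption \ref{ass} there is a $b$-solution $w$ on $I$ with
$w(1)=\La w(\la^2)+h$. With $\rho=1+4\la N$, it satisfies
\begin{equation}\label{west}
\norm{w(t)}_2\le\rho\,t^{1/8}\quad(t\in I),\qquad
\int_I\norm{\nb w}_2^2\,dt\le2\rho^2(\la-1).
\end{equation}
\end{theorem}

The factor $\la-1$ in \eqref{west} will allow us to send $\la$ to $1$ in the RSS
case. Let $P_k$ be the $L^2$-orthogonal projection onto
$H_k=\operatorname{span}(\zeta_1,\ldots,\zeta_k)$.

\begin{lemma}[Galerkin approximations]\label{lem.gal}
Under Assumption \ref{ass}, for each $k$ there is $w_k\in C^1(I;H_k)$ which
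satisfies \eqref{weq} for all $\zeta\in H_k$, the bounds \eqref{west}, and
\begin{equation}\label{fixed}
w_k(1)=P_k\big(\La w_k(\la^2)+h\big).
\end{equation}
\end{lemma}

\begin{proof}
For $w(t)$ and $\zeta$ in $H_k$, \eqref{weq} is a system of ODEs, quadratic in $w$
with coefficients continuous in $t$. Let $w$ be its solution with $w(1)=\xi$,
where $\xi$ lies in the ball $B=\{\xi\in H_k:\norm\xi_2\le\rho\}$, and let
$y=\norm w_2^2$. Since $w(t)\in\cV$ and $w+b$ is divergence free,
$((w+b)\cdot\nb w,w)=0$. Therefore
\[
\tfrac12y'+\norm{\nb w}_2^2=\big((w+b)\cdot\nb w,b\big)
\le\tfrac12\norm{\nb w}_2^2+\tfrac12\norm b_4^2\norm{w+b}_4^2 .
\]
On $I$ we have $\norm b_4\le1$ and $C_0\norm b_4^2\le1/(8\la^2)\le1/(8t)$, so
\eqref{sob} gives
\begin{equation}\label{energy}
y'+\tfrac12\norm{\nb w}_2^2\le\frac{1+y}{8t}.
\end{equation}
Hence $1+y(t)\le(1+\rho^2)t^{1/8}$ and, as $\rho\ge1$,
\[
y(t)\le\rho^2(2t^{1/8}-1)\le\rho^2t^{1/4}.
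\]
This is the first bound in \eqref{west}. It shows that $w$ exists on all of $I$,
so the map $\Phi(\xi)=P_k(\La w(\la^2)+h)$ is defined and continuous on $B$. By
\eqref{scale},
\[
\norm{\Phi(\xi)}_2\le\la^{-1/4}\rho+(\la-1)N
\le\Big(\la^{-1/4}+\frac{\la-1}{4\la}\Big)\rho\le\rho ,
\]
where the last step is the inequality $r^{1/4}\le1+(r-1)/4$ at $r=1/\la$. By
Brouwer's theorem $\Phi$ has a fixed point in $B$. The corresponding solution
$w_k$ satisfies \eqref{fixed}.

For this solution \eqref{fixed} gives
$\norm{w_k(1)}_2-\norm{w_k(\la^2)}_2\le\norm h_2$. Since $r^2-s^2\le2r(r-s)$ and
$N\le\rho/4$, we obtain
$y(1)-y(\la^2)\le2\rho\norm h_2\le\frac12\rho^2(\la-1)$. Now integrate
\eqref{energy}, using $1+y\le2\rho^2t^{1/4}$:
\[
\tfrac12\int_I\norm{\nb w_k}_2^2\,dt
\le\tfrac12\rho^2(\la-1)+\rho^2(\la^{1/2}-1)\le\rho^2(\la-1).\qedhere
\]
\end{proof}

The next lemma is the usual compactness argument for weak solutions. We will use
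it twice.

\begin{lemma}[Compactness]\label{lem.comp}
Let $J$ be a compact interval and let $b\in C(J;L^4)$ be divergence free. Suppose
that the maps $w_k:J\to H$ are uniformly bounded, form a bounded sequence in
$L^2(J;X)$, and satisfy \eqref{weq} for $\zeta=\zeta_1,\ldots,\zeta_k$. Then a
subsequence converges to a $b$-solution on $J$, weakly in $L^2(J;X)$ and weakly in
$H$ at every $t\in J$.
\end{lemma}

\begin{proof}
For fixed $\zeta=\zeta_j$, the integrand in \eqref{weq} is bounded uniformly in $k$
and $\tau$, because $-(\nb w_k,\nb\zeta)=(w_k,\Delta\zeta)$ and $w_k+b$ is bounded
in $L^2(\operatorname{supp}\zeta)$. Thus the functions $(w_k(\cdot),\zeta_j)$,
$k\ge j$, are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal
argument, a subsequence converges weakly in $H$, at every $t$, to a weakly
continuous $w$. Being bounded in $L^2(J;X)$, it also converges weakly to $w$ in
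that space.

Extend $z_k=w_k-w$ by zero outside $\Om$, and let $\eta_\e$ be a standard mollifier
in $x$. Then
\[
\norm{z_k-\eta_\e*z_k}_{L^2(\R^3\times J)}\le\e\norm{\nb z_k}_{L^2(\R^3\times J)}
\le C\e
\]
uniformly in $k$, while for fixed $\e$ we have $\eta_\e*z_k\to0$ pointwise and
boundedly. Hence $w_k\to w$ in $L^2(K\times J)$ for every compact $K\subset\Om$,
and \eqref{weq} passes to the limit for each $\zeta_j$. Since
$w+b\in L^2(J;L^4)$, both sides of \eqref{weq} are continuous in $\zeta\in X$. So
it holds for all $\zeta\in\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.aux}]
Apply Lemma \ref{lem.comp} to the sequence of Lemma \ref{lem.gal}. The limit $w$
inherits \eqref{west} by weak lower semicontinuity. By \eqref{fixed},
$(w_k(1)-\La w_k(\la^2)-h,\zeta_j)=0$ for $k\ge j$. Thus
$w(1)-\La w(\la^2)-h\in H$ is orthogonal to every $\zeta_j$, and so it vanishes.
\end{proof}

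\section{The Stokes flow and the truncated data}\label{sec.Stokes}

Let $P$ be the orthogonal projection of $L^2$ onto $H$. Let $A$ be the Stokes
operator, that is, the self-adjoint operator in $H$ associated with the form
$(\nb a,\nb c)$ on $X$, and put $S(t)=e^{-tA}P$. For $a\in L^2$, the spectral
theorem gives $Sa\in C((0,\infty);X)$ and
\begin{equation}\label{S2}
\norm{S(t)a}_2\le\norm a_2,\qquad\norm{\nb S(t)a}_2\le t^{-1/2}\norm a_2 .
\end{equation}

We quote one classical result, for which see \cite{McC,Ukai,BM}. On $\R^3$ and
$\R^3_+$, $P$ extends from $L^2\cap L^4$ to a bounded projection of $L^4$ onto
$L^4_\sigma$, the closure of $\cV$ in $L^4$. Moreover, $e^{-tA}$ extends to a
bounded analytic semigroup on $L^4_\sigma$, generated by $P\Delta$ with domain
$W^{2,4}\cap W^{1,4}_0\cap L^4_\sigma$. In particular, for $a\in L^4$,
\begin{equation}\label{S4}
Sa\in C((0,\infty);W_0^{1,4}),\qquad\norm{S(t)a}_4\le C_1\norm a_4 .
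\end{equation}
Thus $Sa$ is defined for all $a\in L^2+L^4$. It is divergence free, belongs to
$C((0,\infty);L^4)$, and satisfies
\begin{equation}\label{Seq}
(S(t)a-S(s)a,\zeta)=-\int_s^t(\nb Sa,\nb\zeta)\,d\tau,
\qquad s,t>0,\ \zeta\in\cV .
\end{equation}

We have $L^3_w\subset L^2+L^4$, as in the lemma below, and $Pv_0=v_0$ for
$v_0\in L^3_{w,\sigma}$. Indeed, in $\R^3$ the field $v_0-Pv_0\in L^2+L^4$ is curl
free and divergence free, hence harmonic, hence zero. In $\R^3_+$, $P$ is the whole
space projection applied to the extension with even tangential and odd normal
components, and this extension of $v_0$ is divergence free. So
$S(t)v_0=e^{-tA}v_0$ is the Stokes flow in Definition \ref{def.EP}.

By \eqref{scale}, for $\La=\La_{\la,\phi}$ the operator $\la^{1/2}\La$ is unitary
in $L^2$, preserves $H$ and $X$, and multiplies the form of $A$ by $\la^2$. Hence
$P\La=\La P$ and $A\La=\la^2\La A$, so that
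\begin{equation}\label{comm}
S(t)\La=\La S(\la^2t)
\end{equation}
on $L^2$, and by density on $L^2+L^4$.

\begin{lemma}[Truncation]\label{lem.split}
Suppose $\La v_0=v_0$, where $\La=\La_{\la,\phi}$ and $\la>1$, and let
$M=\norm{v_0}_{L^3_w}<\infty$. For every $\de>0$ we can write $v_0=f+g$ with
\[
\norm g_4^4\le4M^3\de,\qquad\norm f_2\le N,\qquad
\norm{\La g-g}_2\le(\la-1)N,
\]
where $N=(M^3/\de)^{1/2}$.
\end{lemma}

\begin{proof}
For $z\in\R^3$, let $T_\de z=z$ if $|z|\le\de$ and $T_\de z=\de z/|z|$ otherwise.
Put $g=T_\de v_0$ and $f=v_0-g$. Since $m(s)=|\{|v_0|>s\}|\le M^3s^{-3}$,
\[
\norm g_4^4=4\int_0^\de s^3m(s)\,ds\le4M^3\de,\qquad
\norm f_2^2=2\int_\de^\infty(s-\de)m(s)\,ds\le\frac{M^3}\de .
\]
For any rotation $R$ we have $\la R\,T_\de z=T_{\la\de}(\la Rz)$. Therefore
$\La g=T_{\la\de}(\La v_0)=T_{\la\de}v_0$; that is, $\La$ only raises the level of
truncation. It follows that
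$|\La g-g|\le(\la-1)\de\,\mathbf 1_{\{|v_0|>\de\}}$, and
\[
\norm{\La g-g}_2\le(\la-1)\de\,m(\de)^{1/2}\le(\la-1)N.\qedhere
\]
\end{proof}

\section{Construction of the EP-solutions}\label{sec.proof}

We use the equations in the form
\begin{equation}\label{veq}
(v(t)-v(s),\zeta)=\int_s^t\big[-(\nb v,\nb\zeta)+(v\cdot\nb\zeta,v)\big]\,d\tau,
\qquad\zeta\in\cV .
\end{equation}
If $b=Sa$ with $a\in L^2+L^4$, then by \eqref{Seq} the identity \eqref{weq} for $w$
is equivalent to \eqref{veq} for $v=b+w$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
It suffices to find a field $u$ with the required symmetry which is an
$Sv_0$-solution on every compact subinterval of $(0,\infty)$ and satisfies
\eqref{bound}. Indeed, $Sv_0$ has the same symmetry by \eqref{comm}, and hence so
does $v=Sv_0+u$. The conditions on $v-Sv_0$ in Definition \ref{def.EP} follow from
\eqref{bound}, and $v(t)\in H^1_0+W^{1,4}_0$ has zero trace for a.e.~$t$. To check
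\eqref{weak}, take $s>0$ below the time support of $\psi$, put
$\zeta=\pd_t\psi(t)$ in \eqref{veq}, and integrate over $t>s$. Fubini's theorem
gives
\[
\int_0^\infty(v,\pd_t\psi)\,dt
=\int_0^\infty\big[(\nb v,\nb\psi)-(v\cdot\nb\psi,v)\big]\,dt,
\]
and $-(v\cdot\nb\psi,v)=(v\cdot\nb v,\psi)$. We may assume
$M=\norm{v_0}_{L^3_w}>0$.

\medskip\noindent\emph{The RDSS case.}
Let $\La=\La_{\la,\phi}$ and $I=[1,\la^2]$. Apply Lemma \ref{lem.split} with $\de$
defined by $C_1(4M^3\de)^{1/4}=\e_0/\la$, so that $N=2(C_1\la/\e_0)^2M^3$. By
\eqref{S2} and \eqref{S4},
\[
b=Sg,\qquad h=S(1)(\La g-g)
\]
satisfy Assumption \ref{ass}. Let $w$ and $\rho=1+4\la N$ be given by Theorem
\ref{thm.aux}, and set $v=b+w$ on $I$. By \eqref{comm} we have
$h=\La b(\la^2)-b(1)$, so the two-point condition for $w$ says that
$v(1)=\La v(\la^2)$. Therefore the formula
\[
v(t)=\La^jv(\la^{2j}t),\qquad j\in\mathbb Z,\quad\la^{2j}t\in I,
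\]
is consistent at the endpoints and defines an RDSS field for all $t>0$. By a change
of variables, \eqref{veq} holds on each closed interval $\la^{2j}I$. Adding over
adjacent intervals, it holds for all $s,t>0$. Thus $u=v-Sv_0$, which is RDSS and
equals $w-Sf$ on $I$, is an $Sv_0$-solution on every compact subinterval of
$(0,\infty)$.

It remains to prove \eqref{bound}. From \eqref{west}, \eqref{S2} and
$\norm f_2\le N\le\rho/4$,
\[
\sup_{t\in I}t^{-1/4}\norm{u(t)}_2\le2\rho,\qquad
D:=\int_I\norm{\nb u}_2^2\,dt\le4\rho^2(\la-1)+4N^2\log\la\le5\rho^2(\la-1).
\]
By \eqref{scale}, $t^{-1/4}\norm{u(t)}_2$ is unchanged under $t\mapsto\la^2t$, and
the integral of $\norm{\nb u}_2^2$ over $\la^{2j}I$ equals $\la^jD$. So for
$t\in\la^{2n}I$, $n\in\mathbb Z$,
\[
\norm{u(t)}_2^2+\int_0^t\norm{\nb u}_2^2\,d\tau
\le4\rho^2t^{1/2}+\frac{\la^{n+1}}{\la-1}\,D\le9\la\rho^2\,t^{1/2}.
\]
Since $\rho\le C(1+\la M)^3$, this is \eqref{bound}.

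\medskip\noindent\emph{The RSS case.}
Let $\alpha$ be the angular speed of $v_0$. The operators
$\La_\mu=\La_{\mu,\,2\alpha\log\mu}$, $\mu>0$, fix $v_0$ and satisfy
$\La_\mu\La_{\mu'}=\La_{\mu\mu'}$. Let $u_n$ be the field just constructed for the
factor $\la_n=2^{1/n!}$ and the phase $2\alpha\log\la_n$. The bound \eqref{bound}
is uniform in $n$. Apply Lemma \ref{lem.comp} with $b=Sv_0$ on the intervals
$[1/l,l]$, $l=2,3,\ldots$, and take a diagonal subsequence. Its limit $u$ is an
$Sv_0$-solution on every compact subinterval of $(0,\infty)$, and
$u_n(t)\rightharpoonup u(t)$ in $H$ for every $t>0$. By weak lower semicontinuity,
$u$ satisfies \eqref{bound} with $\la=1$.

If $\mu=2^r$ with $r$ rational, then $\mu$ is an integer power of $\la_n$ for all
large $n$, and so $u_n(t)=\La_\mu u_n(\mu^2t)$. In the limit, by \eqref{scale},
\[
(u(t),\zeta)=\big(\La_\mu u(\mu^2t),\zeta\big)
=\mu^{-1}\big(u(\mu^2t),\La_{1/\mu}\zeta\big),\qquad\zeta\in\cV .
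\]
The last expression is continuous in $\mu$, because $u$ is weakly continuous and
$\mu\mapsto\La_{1/\mu}\zeta$ is continuous in $L^2$. Hence
$u(t)=\La_\mu u(\mu^2t)$ for every $\mu>0$, that is, $u$ is RSS.
\end{proof}

\end{document}
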